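# Screening Threshold for Charge Disorder in Granular Metallic Films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without replicas or a fugacity expansion, when random offset charges destroy the Kosterlitz-Thouless-Berezinskii phase of a two dimensional junction array. Independent Gaussian offsets of any variance make the averaged interaction of test charges bounded, at all temperatures and for any tunneling strength. Coulomb-correlated offsets do the same above a critical strength $g_*$. We prove that $K_R/4\le g_*<\pi/8$, where $K_R$ is the critical coupling of the clean array. In the limit of weak tunneling, thermally distributed offsets do not remove the transition. They lower it by at most a factor of four, to a temperature $T_*$ at which the inverse dielectric constant jumps by at least $16\pi T_*/E_C$.

PACS numbers: 73.40.Gk, 73.40.Rw

&nbsp;

In an array of small tunnel junctions of capacitance $C$, the motion of electrons is controlled by the charging energy $E_C=e^2/2C$. If the array is two dimensional and the self-capacitance of its islands is negligible, charges interact logarithmically. Mooij *et al.* and Fazio and Schön [1] therefore predicted a Kosterlitz-Thouless-Berezinskii (KTB) transition at $T_{KTB}\approx E_C/4\pi$, from a dielectric of bound pairs to a screening plasma. Experiments [2] found an activated conductance instead.

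Panyukov and Zaikin [3] attributed this to offset charges trapped in the substrate. They considered independent offsets of strength $g_u$ and Coulomb-correlated offsets of strength $g_c$. From replica renormalization group (RG) equations they concluded that either kind destroys the dielectric for $g>1/32\pi$, and even well below this value.

Later work changed the picture. Granato and Kosterlitz [4] argued by scaling that independent offsets are relevant at any strength. Correlated offsets are equivalent to the random phase shifts of an XY model [5]. For these, improved RG treatments [6] predict a dielectric up to a nonuniversal strength below $\pi/8$. All these arguments are approximate and treat the charges classically.

To our knowledge neither side of the predicted threshold has been proved. The KTB phase is established for clean [7] and for diluted, unfrustrated [8] systems. For random phase shifts, order has been proved on the Nishimori line in three or more dimensions [9]. A related two dimensional reconstruction problem has a transition with nonexplicit thresholds [10].

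In this Letter we prove both sides. We obtain the constant $\pi/8$ as a strict bound valid at all temperatures and for arbitrary tunneling. We also derive an exact inequality between the disordered array and the clean one. It gives a lower bound on the threshold which lies about 15% below the upper bound.

We measure charge in units of $e$ (or $2e$ for Cooper pairs) and energy in units of $2E_C$, and put $t=T/2E_C$. A square array with offsets $q_x$ has the Hamiltonian
$$H=\tfrac12\big(n+q,\,G(n+q)\big)+H_t .\tag{1}$$
Here $n_x$ are integers and $G$ is the inverse of the positive lattice Laplacian. The tunneling term $H_t$ is independent of $q$ and commutes with integer shifts of $n$.

We use two geometries. A *grounded* array is any finite set of islands, all other sites being grounded. The *isolated* array of side $L$ consists of the bonds $(x,x+e_1)$ and $(x,x+e_2)$ with $x\in\{0,\dots,L-1\}^2$, and its charge vectors are neutral. Sides are always powers of two.

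Only two properties of the free energy $F(q)$ are needed for screening:
$$F(q+m)=F(q)\ \text{ for integer } m,\qquad F(q)-\tfrac12(q,Gq)\ \text{ is concave}.\tag{2}$$
The second holds because $H-\frac12(q,Gq)$ is affine in $q$. Both hold for any $H_t$ and any $T\ge0$. They give $F(q)=F(q\pm m)\le F(q)\pm\partial_mF+\frac12(m,Gm)$ almost everywhere, that is,
$$|\partial_mF|\le\tfrac12(m,Gm).\tag{3}$$
For $m=\delta_x-\delta_y$ the form $(m,Gm)$ is the resistance between $x$ and $y$ in a network of unit resistors. In any grounded array it is at most a constant times $\ln(2+|x-y|)$.

The two ensembles of Ref. [3] are
$$q_x\ \text{independent Gaussians of variance } w^2=g_u/4\pi^2,\tag{4}$$
$$q=\operatorname{div}A,\quad A_b\ \text{independent Gaussians of variance } s^2=g_c/4\pi^2,\tag{5}$$
where $b$ labels bonds and all means are zero. In case (5) the density of $q$ is proportional to $\exp[-(q,Gq)/2s^2]$. We call the offsets *thermal* if $s^2=t$, or $g_c=2\pi^2T/E_C$. This is the choice made in Ref. [3], and for $H_t=0$ it is the Nishimori line [11].

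Let $\mathbb E$ be the disorder average. The screened interaction of test charges $\eta,\eta'$ in a fixed background $\rho$ is
$$U(\eta,\eta')=\partial_\eta\partial_{\eta'}\,\mathbb E F(q+\rho),\qquad U_{xy}=U(\delta_x,\delta_y),\tag{6}$$
the derivatives acting on $\rho$. Without mobile charges $U=G$, and $G_{xx}$ diverges logarithmically with the size of the array. We say that the array *screens* if $|U_{xy}|$ is bounded uniformly in $x$, $y$, $\rho$ and the grounded array.

In the isolated array let $u$ be the unit field on horizontal bonds. Then $\eta=\operatorname{div}u$ consists of charges $+1$ along the left side and $-1$ along the right side, and $(\eta,G\eta)=L^2$. The inverse dielectric constant is
$$\varepsilon_L^{-1}=U(\eta,\eta)/L^2\qquad(\rho=0).\tag{7}$$

The clean array is dual to integer heights $n_x$ with weight $\exp[-\frac K2\sum_{\langle xx'\rangle}(n_x-n_{x'})^2]$, where $K=4\pi^2t$. Take the heights to vanish outside a square. Let $K_R=2\pi^2T_{KTB}/E_C$ be the supremum of those $K$ for which the variance of the central height is unbounded as the square grows. The Fröhlich-Spencer theorem states that $K_R>0$ (Ref. [7]; see Ref. [10] for this boundary condition). Our results are as follows.

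**(A)** *For every $g_u>0$ the array screens, uniformly in $T\ge0$ and $H_t$. For small $w$,*
$$U_{xx}\le\frac{1}{2\pi}\ln\xi+O(1),\qquad \xi=w^{-1}\ln(1/w).$$

**(B)** *There is a number $g_*$ satisfying*
$$K_R/4\le g_*<\pi/8\tag{8}$$
*such that for $g_c>g_*$ the array screens and $|\varepsilon_L^{-1}|\le\mathrm{const}\cdot\exp[-(\ln L)^\gamma]$ with $\gamma>0$. The constants depend only on $g_c$, and not on $T\ge0$ or $H_t$.*

**(C)** *The threshold $g_*$ is exact. For thermal offsets with $0<g_c\le g_*$ and $H_t=0$,*
$$\varepsilon^{-1}=\lim_{L\to\infty}\varepsilon_L^{-1}\ge 8g_c/\pi=16\pi T/E_C .\tag{9}$$

We begin with the correlated ensemble. Below, $\|\cdot\|_a$ is the $L^a$ norm over the disorder, $\|\cdot\|=\|\cdot\|_2$, and $\lesssim$ omits a constant which may depend on $s$.

By periodicity the array sees only the fractional parts of the offsets. We therefore ask how well these reveal a shift $A\to A+h$. Tile the bonds by blocks $B$, which are translates of the isolated array of side $\ell$. Let $Y_B$ be the divergence, modulo one, of the restriction of $A$ to $B$. The $Y_B$ are independent, and each has a smooth positive density on a compact torus. The shift multiplies this density by
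$$\Lambda_B(h)=\mathbb E\Big[e^{(A,h)_B/s^2-|h|_B^2/2s^2}\,\Big|\,Y_B\Big].\tag{10}$$
The term of $\Lambda_B$ linear in $h$ is $S_B(h)=\mathbb E[(A,h)_B/s^2\,|\,Y_B]$. Since the shift only translates $Y_B$, $S_B$ depends on $h$ through its divergence in $B$, and $\Lambda_B$ through this divergence modulo one.

Put $\Lambda^\ell=\prod_B\Lambda_B$ and $S^\ell=\sum_BS_B$. The data of a block of side $L\ge\ell$ are the sum of the data of its subblocks. If $\mathbb E_L$ denotes conditioning on the former, then $\mathbb E_L\Lambda^\ell=\Lambda^L$ and $\mathbb E_LS^\ell=S^L$.

For a constant field $a$ write $\|S_B(a)\|^2=\ell^2\,a\cdot J_\ell\,a$. The matrix $J_\ell$ is the Fisher information per unit area. Its two diagonal entries are equal by reflection, and we denote them by $j_\ell$. Conditioning is an orthogonal projection, so within one block of side $L$
$$\|S^\ell(u)-S^L(u)\|^2=(j_\ell-j_L)L^2 .\tag{11}$$
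Hence $j_\ell$ decreases to a limit $j_\infty$. Splitting a field into a constant and a remainder also gives
$$\|S_B(h)\|\lesssim \ell\sqrt{j_\ell}\,\max_B|h|+\ell^2\max_B|\nabla h| .\tag{12}$$

The central step is the implication
$$j_\ell<32\pi\ \text{ for some }\ell\quad\Longrightarrow\quad j_\infty=0 .\tag{13}$$
The idea is as follows. If $j_\ell<32\pi$, a half charge placed at a random site is hidden by the disorder. If $j_\infty>0$, the fractional parts still measure its long range field. This is impossible, because the charges $+\frac12$ and $-\frac12$ have opposite fields and the same fractional part.

To prove (13), fix such an $\ell$ and choose $0<\theta\le1$ with $(1+\theta)j_\ell<32\pi$. In this proof constants may also depend on $\ell$ and $\theta$. In a block of large side $L$, take two squares $D$ and $D'=D+(L/4)e_1$ of side $L/64$, placed symmetrically about the center. For a pair of sites $\omega=(X,X')\in D\times D'$ consider
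$$V(z)=\frac1{2\pi}(\partial_2,-\partial_1)\Big[\chi(z)\arg\frac{z-X}{z-X'}\Big].$$
The derivatives are taken away from the cut joining $X$ to $X'$. The cutoff $\chi$ is a fixed smooth function of $z/L$, equal to one within $L/4$ of the center and to zero beyond $L/3$.

Here and below a planar field is turned into a bond field by taking its fluxes through the dual bonds. From $V$ we obtain a field $v_\omega$ with $\operatorname{div}v_\omega=\delta_X-\delta_{X'}$ and
$$|v_\omega|\lesssim 1/d,\qquad|\nabla v_\omega|\lesssim 1/d^2,\tag{14}$$
where $d$ is one plus the distance of the bond, or block, from the nearer source. Let $M_\pm$ be the average of $\Lambda^\ell(\pm v_\omega/2)$ over $\omega$. The divergences of the two shifts differ by integers, so
$$\mathbb E_LM_+=\mathbb E_LM_- .\tag{15}$$

We first show that $\|M_\pm\|_{1+\theta}\lesssim1$ uniformly in $L$. For bounded shifts, Taylor's formula and $\mathbb E\Lambda_B=1$ give
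$$\ln\mathbb E\Lambda_B(h)^{1+\theta}=\tfrac12\theta(1+\theta)\|S_B(h)\|^2+O(|h|_B^3),\qquad \mathbb E\Lambda_B(h)\Lambda_B(h')=1+O(|h|_B|h'|_B).\tag{16}$$
Consider the blocks at distance at least $r$ from $X$ and at least $r'$ from $X'$, where $1\le r,r'\le L$. By (14), the sum of $\|S_B(v_\omega)\|^2$ over them equals $\int V\cdot J_\ell V$ over the same region, up to an error $O(\sum_Bd^{-3})=O(1)$. Near each source $V$ is a Coulomb field up to $O(1/L)$, and the off-diagonal part of $J_\ell$ drops out of the angular integral. The sum is therefore $(j_\ell/2\pi)\ln(L^2/rr')+O(1)$. For a product over any set of these blocks we obtain
$$\mathbb E\prod_B\Lambda_B(\pm v_\omega/2)^{1+\theta}\lesssim\big(L^2/rr'\big)^{\theta(1+\theta)j_\ell/16\pi}.\tag{17}$$

Write $\Lambda_\omega=\Lambda^\ell(v_\omega/2)$, so that $\mathbb EM_+^{1+\theta}$ is the average over $\omega$ of $\mathbb E[\Lambda_\omega M_+^\theta]$. Given $\omega$, sort the pairs $\omega_1=(X_1,X_1')$ into classes labeled by powers of two $r,r'$:
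$$r/2<1+|X-X_1|\le r,\qquad r'/2<1+|X'-X_1'|\le r'.$$
A class contains a fraction $\lesssim(rr'/L^2)^2$ of all pairs. Let $\langle\cdot\rangle$ denote the average over $\omega_1$ in one class.

Call a block inner if it comes within $2r$ of $X$ or within $2r'$ of $X'$, and outer otherwise. The outer blocks satisfy (17) for both $\omega$ and $\omega_1$. For the inner blocks, (16) gives $\mathbb E\Lambda_\omega^{\rm in}\Lambda_{\omega_1}^{\rm in}\lesssim1$. Indeed, the sum of $(1+|z-X|)^{-1}(1+|z-X_1|)^{-1}$ over $|z-X|\lesssim r$ is bounded, and the same holds near $X'$.

Now apply Jensen's inequality to the inner blocks, with the probability weight $\Lambda_\omega^{\rm in}$, and Hölder's inequality to the outer ones:
$$\mathbb E\big[\Lambda_\omega\langle\Lambda_{\omega_1}\rangle^\theta\big]\lesssim\mathbb E\big[\Lambda^{\rm out}_\omega\langle\Lambda^{\rm out}_{\omega_1}\rangle^\theta\big]\le\|\Lambda^{\rm out}_\omega\|_{1+\theta}\max_{\omega_1}\|\Lambda^{\rm out}_{\omega_1}\|_{1+\theta}^\theta .$$
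The right side is bounded by (17). Summing over classes with $(\sum a_i)^\theta\le\sum a_i^\theta$, we find
$$\mathbb EM_+^{1+\theta}\lesssim\sum_{r,r'\le L}\big(rr'/L^2\big)^{\theta[2-(1+\theta)j_\ell/16\pi]}\lesssim1 .\tag{18}$$
The same holds for $M_-$. This is the fractional moment method of multiplicative chaos [12], applied to the block data.

Next take an intermediate side $m\ge\ell$, held fixed as $L\to\infty$. For a block of side $m$, Taylor's formula gives
$$\mathbb E\,S_B(u)\big[\Lambda_B(v_\omega/2)-\Lambda_B(-v_\omega/2)\big]=e_1\cdot J_m\sum_{b\in B}v_\omega(b)+O_m(d^{-2}),$$
where the sum is the vector of the horizontal and vertical totals. These vectors add up over the blocks to $X'-X$, whose mean is $(L/4)e_1$. By independence of the blocks,
$$\mathbb E\,S^m(u)(M_+-M_-)=j_mL/4+O_m(\ln L).$$
With $S^L(u)$ in place of $S^m(u)$ the left side vanishes, by (15).

Put $Z=[S^m(u)-S^L(u)]/L$ and $a=1+1/\theta$. Hölder's inequality and (18) yield
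$$j_m\lesssim\|Z\|_a+O_m(L^{-1}\ln L).$$
Every moment of $Z$ is bounded independently of $m$ and $L$, because $Z$ is a difference of conditional expectations of a Gaussian of variance $1/s^2$. Hence, by (11),
$$\mathbb E|Z|^a\le\|Z\|\,(\mathbb E|Z|^{2a-2})^{1/2}\lesssim(j_m-j_L)^{1/2}.$$
Letting $L\to\infty$ we get $j_m\lesssim(j_m-j_\infty)^{1/2a}$, with a constant independent of $m$. The limit $m\to\infty$ proves (13).

To obtain screening we need a rate of decay. We show that
$$j_\infty=0\quad\Longrightarrow\quad j_L\lesssim\exp[-(\ln L)^{\gamma'}]\ \text{ for some }\gamma'>0.\tag{19}$$
Constants now depend only on $s$. Let $L=\ell^N$, where $\ell\ge2$ and the integer $N$ is chosen below.

For each row $i=0,\dots,L-1$ take the curves
$$y=i+(y_0-i)\sin\frac{\pi x}{L-1},\qquad 0\le x\le L-1,$$
continued straight to $x=L$. Let $f_i$ be the unit flow along these curves, averaged over $y_0/L$ with a fixed smooth density supported in $[\frac14,\frac34]$. The curves stay in the block and fan out from both ends. Thus $f_i$ obeys (14) uniformly in $i$, with the ends of the row as sources.

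Each $f_i$ has integer divergence, so $\Lambda^L(f_i)=1$. Also $\sum_if_i$ has the same divergence as $u$. With $R_i=\Lambda^\ell(f_i)-1-S^\ell(f_i)$ it follows that $S^L(u)=-\mathbb E_L\sum_iR_i$, and so
$$j_LL^2\le\sum_{i,i'}\mathbb ER_iR_{i'} .\tag{20}$$

Put $\lambda_B=\Lambda_B(f_i)-1$, $\kappa_B=\lambda_B-S_B(f_i)$ and $\alpha=|f_i|_B^2/s^2$. Conditioning reduces norms, so (10) gives $\|\lambda_B\|^2\le e^\alpha-1$ and $\|\kappa_B\|^2\le e^\alpha-1-\alpha$. We have $\alpha\lesssim\ell^2/d^2$ for $d\ge\ell$, and $\alpha\lesssim\ln\ell$ otherwise. Together with (12) this gives, for all blocks and some $c=c(s)\ge2$,
$$\|\kappa_B\|\lesssim\ell^c/d^2,\qquad\|\lambda_B\|\lesssim\sqrt{j_\ell}\,\ell/d+\ell^c/d^2 .\tag{21}$$

Consider first the pairs with $\nu=|i-i'|\le\sqrt L$. In $\|\Lambda^\ell(f_i)\|^2=\prod_B(1+\|\lambda_B\|^2)$, bound the factors with $d\le\ell^c$ by $e^\alpha$ and the others by (21). The logarithm of the product is then $\lesssim\ln\ell+j_\ell\ln L$. For $N$ large and $j_\ell$ small this gives $\|R_i\|^2\lesssim L^{1/4}$. These pairs therefore contribute $\lesssim L^{7/4}$ to (20).

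For the remaining pairs put $a_B=\mathbb E\lambda_B\lambda_B'$, where the prime refers to row $i'$. Independence gives
$$\mathbb ER_iR_{i'}=\Big[\prod_B(1+a_B)-1-\sum_Ba_B\Big]+\sum_B\mathbb E\kappa_B\kappa_B' .$$
The bracket is at most $W^2e^W$, where $W=\sum_B|a_B|$. We use (21) and the lattice sums
$$\sum_B\frac{\ell^2}{dd'}\lesssim\ln\frac{2L}{\nu}+\frac{\ell^2}{\nu},\qquad\sum_B\frac1{dd'^2}\lesssim\frac{\ln L}{\nu}.$$
For $N$ large they give $W\lesssim j_\ell\ln(2L/\nu)+L^{-1/4}$ and $\sum_B|\mathbb E\kappa_B\kappa_B'|\lesssim L^{-1/4}$. For small $j_\ell$ we also have $e^W\lesssim(L/\nu)^{1/2}$. Summing over $i$ and $i'$ we arrive at
$$j_L\lesssim j_\ell^2+L^{-1/4},\qquad L=\ell^N .$$
The quantity $b_\ell=j_\ell+\ell^{-1/8}$ thus obeys $b_{\ell^N}\lesssim b_\ell^2$ once it is small. Starting from a large $\ell_0$, it is $\lesssim2^{-2^k}$ at the side $\ell_0^{N^k}$. Monotonicity of $j_L$ now proves (19) for any $\gamma'<\ln2/\ln N$.

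We can now return to the array at arbitrary $T$ and $H_t$. Let $\eta'=\operatorname{div}h$. Gaussian integration by parts gives $U(\eta,\eta')=\mathbb E[\partial_\eta F\,(A,h)/s^2]$. Since $\partial_\eta F$ is periodic, it is a function of the block data, and we may replace $(A,h)/s^2$ by $S^\ell(h)$. Therefore
$$|U(\eta,\eta')|\le\sup|\partial_\eta F|\;\|S^\ell(h)\| .\tag{22}$$
This is a response version of Nishimori's principle [11] that order at any temperature is limited by order on his line.

In the isolated array take $h=u$ and $\ell=L$. The resistance between the ends of a row is at most $|f_i|^2\lesssim\ln L$. Equations (3) and (22) then give
$$|\varepsilon_L^{-1}|\lesssim\sqrt{j_L}\,\ln L .\tag{23}$$

For a grounded array, take a smooth radial probability density supported within distance $\frac12$ of $x$. Dilate it by $2^k$, and let $\eta_k^x$ be its masses in the lattice cells. Then $\eta_0^x=\delta_x$, and $\eta_k^x\to0$ on the array as $k\to\infty$. The charge $\delta_x-\eta_k^x$ is an average of unit dipoles of length $\lesssim2^k$. By (3), the derivative of $F$ in this direction is $\lesssim k+1$.

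The difference $\zeta_k^x=\eta_k^x-\eta_{k+1}^x$ is the divergence of a field $h_k$ of range $\lesssim2^k$, with $|h_k|\lesssim2^{-k}$ and $|\nabla h_k|\lesssim4^{-k}$. Taking $\ell=2^{\lfloor k/2\rfloor}$ in (12) gives
$$I_k\equiv\sup_x\|S^\ell(h_k)\|^2\lesssim j_\ell+2^{-k}.$$
Let $U_k=U(\delta_x-\eta_k^x,\delta_y-\eta_k^y)$, so that $U_0=0$ and $U_k\to U_{xy}$. By (22) and the symmetry of $U$,
$$|U_{k+1}-U_k|=\big|U(\delta_x-\eta_{k+1}^x,\zeta_k^y)+U(\zeta_k^x,\delta_y-\eta_k^y)\big|\lesssim(k+1)\sqrt{I_k}.\tag{24}$$
If $j_\infty=0$, the right side is summable by (19). Together with (23), this shows that $j_\infty=0$ implies both conclusions of (B).

Independent offsets are simpler. Integration by parts gives (22) with $(q,\eta')/w^2$ in place of $S^\ell(h)$. Hence (24) holds with $I_k=|\zeta_k^x|^2/w^2\lesssim4^{-k}/w^2$, where the constants are now absolute. The series converges for every $w>0$. For $x=y$, the concavity in (2) bounds $U_k$ by its unscreened value, which is at most $(2\pi)^{-1}\ln2^k+O(1)$. The rest of the series is $\lesssim(k+1)2^{-k}/w$, which is bounded for $2^k\approx\xi$. This proves (A) [13].

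It remains to show that weak correlated disorder does not screen. Let $H_t=0$, and let
$$p_t(q)\propto\sum_n\exp\big[-(q+n,G(q+n))/2t\big]$$
be normalized on the torus of fractional charges. Then $F=-t\ln p_t+\mathrm{const}$, and thermal offsets have density $p_t$. At $\rho=0$ we therefore have
$$U(\eta,\eta)=t\,I[p_t],\qquad I[p]=\int(\partial_\eta p)^2/p .\tag{25}$$
In particular $\varepsilon_L^{-1}=s^2j_L$.

The parallelogram law, applied to the double sum for $p_{2t}^2$, gives
$$p_{2t}(q)^2\propto\sum_m e^{-(m,Gm)/8t}\;p_t(q+m/2),\tag{26}$$
with $m$ running over integer vectors. This is the duplication formula for theta functions, which Regev and Stephens-Davidowitz [14] used to derive other correlation inequalities. It shows that $\mu=p_{2t}^2/\int p_{2t}^2$ is an average of translates of $p_t$. The functional $I$ is convex and translation invariant, so $I[p_t]\ge I[\mu]$.

The quantity $I[\mu]$ can be computed exactly. Since $p_{2t}$ is even and $p_{2t}*p_{2t}=p_{4t}$,
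$$I[\mu]=\frac{4\int(\partial_\eta p_{2t})^2}{\int p_{2t}^2}=-4\,\partial_\eta^2\ln p_{4t}(0).$$
Multiplying by $t$ we obtain, for every finite array and every test charge,
$$U^{\rm thermal}_{T}(\eta,\eta)\ \ge\ U^{\rm clean}_{4T}(\eta,\eta).\tag{27}$$
Thus thermal offsets screen no better than a fourfold increase in the temperature of the clean array.

By Poisson summation, the right side of (27) in a grounded array is $K$ times the variance of $(n,\eta)$ in the height model with $K=4g_c$. If the central height has unbounded variance at this $K$, the disordered array does not screen, and hence $j_\infty>0$.

We now collect these facts. Each $j_\ell$ is continuous in $s$. It is also nonincreasing, because a larger $s$ replaces the density of $Y_B$ by an average of its translates. By (13), $j_\infty>0$ holds exactly when $j_\ell\ge32\pi$ for all $\ell$. This condition therefore defines an interval $0<g_c\le g_*$, and (27) gives $g_*\ge K_R/4$.

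A Gaussian variable is not determined by its fractional part, so $j_1<1/s^2$. At $g_c=g_*$ this reads $32\pi<4\pi^2/g_*$, or $g_*<\pi/8$. Finally, thermal offsets with $g_c\le g_*$ have $\varepsilon^{-1}=s^2j_\infty\ge32\pi s^2=8g_c/\pi$. This completes the proof of (B) and (C).

For the thermal ensemble with $H_t=0$, these results establish a single transition at $T_*=g_*E_C/2\pi^2$, with
$$T_{KTB}/4\le T_*<E_C/16\pi .\tag{28}$$
The inverse dielectric constant vanishes above $T_*$ and is at least $16\pi T_*/E_C$ at $T_*$. The coefficient is four times that of the Nelson-Kosterlitz jump in a clean array [15], because the argument for (13) involves half charges. A modified jump was recently proposed for a different model on the Nishimori line [16].

The published numerical value $K_R\approx1.33$ [17], which is not used in the proofs, places $g_*$ between $0.33$ and $0.393$. It places $T_*$ between $0.0168E_C$ and $0.0199E_C$. This is more than thirty times the temperature $E_C/64\pi^3$ above which Ref. [3] excluded the dielectric. The number $1/32\pi$ found there is a valid sufficient threshold for the variance $s^2=g_c/4\pi^2$, rather than for $g_c$ itself.

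Our statements concern the disorder-averaged equilibrium response. They do not determine the conductance or exclude glassy order in individual samples. The dielectric phase is established only for thermal offsets without tunneling, so the predicted absence of reentrance [6] is not proved here. We also do not prove that (9) is an equality at $T_*$.

In conclusion, an independent Gaussian component of the offset charges, however weak, cuts off the averaged logarithmic interaction at every temperature and for any tunneling. Purely Coulomb-correlated offsets remove the dielectric phase at all temperatures if and only if their strength exceeds $g_*$, with $K_R/4\le g_*<\pi/8$. When they are thermally distributed, the charge-unbinding transition survives at about one quarter of its clean temperature.

&nbsp;

[1] J. E. Mooij *et al.*, Phys. Rev. Lett. **65**, 645 (1990); R. Fazio and G. Schön, Phys. Rev. B **43**, 5307 (1991).

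[2] T. S. Tighe *et al.*, Phys. Rev. B **47**, 1145 (1993); P. Delsing *et al.*, Phys. Rev. B **50**, 3959 (1994).

[3] S. V. Panyukov and A. D. Zaikin, arXiv:cond-mat/9510159.

[4] E. Granato and J. M. Kosterlitz, arXiv:cond-mat/9809215. Their estimate of the disorder length is $\xi\propto1/w$.

[5] M. Rubinstein, B. Shraiman and D. R. Nelson, Phys. Rev. B **27**, 1800 (1983).

[6] T. Nattermann, S. Scheidl, S. E. Korshunov and M. S. Li, J. Phys. I France **5**, 565 (1995); M.-C. Cha and H. A. Fertig, Phys. Rev. Lett. **74**, 4867 (1995); L.-H. Tang, Phys. Rev. B **54**, 3350 (1996); D. Carpentier and P. Le Doussal, Nucl. Phys. B **588**, 565 (2000).

[7] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[8] P. Dario, D. van Engelenburg and C. Garban, arXiv:2604.24743.

[9] C. Garban and T. Spencer, arXiv:2109.01617.

[10] C. Garban and A. Sepúlveda, arXiv:2002.12284.

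[11] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981); Y. Ozeki and H. Nishimori, J. Phys. A **26**, 3399 (1993). For the connection with inference see Y. Iba, J. Phys. A **32**, 3875 (1999).

[12] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976); J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985). The use of a monotone block quantity to compare scales, as in (11), is familiar from homogenization: S. N. Armstrong and C. K. Smart, Ann. Sci. Éc. Norm. Supér. **49**, 423 (2016).

[13] The proof of (A) applies to independent offsets with any smooth positive density $p$ modulo one, with $w^{-2}=\int p'^2/p$. For the uniform density it gives $U=0$. Since the bounds are uniform in $\rho$, screening in (A) and (B) persists when arbitrary further offsets, independent of (4) or (5), are added.

[14] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

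[15] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977). For the clean height model see also OpenAI, *BKT universality for height and planar spin fields*, preprint, github.com/openai/math (2026).

[16] V. Temkin, Z. Weinstein, R. Fan, D. Podolsky and E. Altman, arXiv:2512.22119.

[17] M. Hasenbusch and K. Pinn, J. Phys. A **30**, 63 (1997). Their coupling is $K/2$.
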